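# Exact thresholds of the truncated message-passing algorithms for the alignment of sparse correlated Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two correlated Erdős–Rényi graphs with $n$ vertices, average degree $\lambda$ and correlation $s$ can be aligned by comparing neighborhoods through a likelihood ratio. Muratori and Semerjian obtained faster algorithms by truncating this ratio at an order $m$. They conjectured that the resulting threshold tends to $\sqrt{\hat\alpha}$ as $\lambda\to\infty$, where $\hat\alpha$ is the Otter constant of rooted trees with at most $m$ children per vertex. We prove a stronger statement: the threshold *equals* $\sqrt{\hat\alpha}$ at every finite degree $\lambda\ge\lambda_0(m)$. The overlap vanishes at and below this value, and is $1-O(1/\lambda)$ above it. Neighborhoods of depth $O(\ln\ln n)$ suffice, and for $m\geq3$ a threshold on the scores selects no wrong pair. This gives deterministic, error-free alignment in time $n^{2+o(1)}$ for every $s$ above Otter's threshold, from large constant degrees up to $\lambda=n^{O(1/\ln\ln n)}$.

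## I. Introduction

Graph alignment asks for a hidden correspondence between the vertices of two similar graphs. Its standard benchmark is the correlated Erdős–Rényi ensemble. At finite average degree only a fraction of the correspondence can be recovered, and the information-theoretic boundary for this task is $\lambda s=1$ [2,3].

The known efficient algorithms need more correlation. Those of [4,5] score a pair of vertices by the likelihood ratio of their neighborhoods, seen as correlated or independent random trees. The threshold of this tree test tends to $\sqrt\alpha\approx0.581$ as $\lambda\to\infty$ [6], where $\alpha$ is Otter's constant [7]. Chandelier counting [8] reaches the same value, in a polynomial time whose exponent diverges as $s\downarrow\sqrt\alpha$. There is low-degree evidence of hardness below it [9].

The cost of the likelihood ratio grows factorially with the degrees. Muratori and Semerjian [1] replaced it by a truncation of order $m$, whose cost is polynomial in the degrees. They supported the resulting algorithms by simulations and by first-moment computations, and conjectured that the threshold $\hat s_{\rm algo}(\lambda)$ tends to $\sqrt{\hat\alpha}$. This value is about $0.635$ for $m=2$ and $0.596$ for $m=3$. The truncated score is not a likelihood ratio and can be negative, so the arguments of [4,6] do not apply. To our knowledge the conjecture has remained open.

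Cheng, Wang and Ying recently attacked the same cost by other means. They obtained almost exact recovery in time $n^{2+o(1)}$ for $s>\sqrt\alpha$ and $\lambda=(\ln n)^{a+o(1)}$ with $0<a<1$ [10]. Using randomized approximations of permanents, they then obtained error-free recovery for diverging, at most polylogarithmic $\lambda$, and exact recovery when $\lambda s\ge(1+\epsilon)\ln n$ [11].

We prove both directions of the conjecture of [1], and show that no limit in $\lambda$ is needed. The result holds for the estimator of [1] itself, which assigns to each vertex its best-scoring partner. The guarantees of [4,10,11] concern modified rules that certify several "dangling trees". As a consequence we extend the guarantees of [11] down to constant degrees and up to $n^{O(1/\ln\ln n)}$, with a deterministic algorithm.

The proof has three parts:

- Two moments of the score obey a closed recursive inequality, which controls them uniformly in the depth and in $s$.
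- A deterministic expansion bounds the scores of all wrong pairs, including those whose neighborhoods overlap or contain a cycle.
- Below the threshold, a change of measure shows that unrelated vertices outscore the true partner.

Controlling a signed tree statistic by its variance is also the strategy of [8]. Excluding wrong matches through the absence of small subgraphs with two cycles is an idea used in [11].

Section II states the results. Section III studies the scores on trees, Section IV passes to graphs, and Section V concludes. Two appendices contain the more routine computations.

## II. The truncated message-passing algorithms

### A. Basic definitions

Let $G$ and $H$ be graphs on $[n]$. Independently, each pair of vertices is an edge of both with probability $\lambda s/n$, of $G$ only with probability $\lambda(1-s)/n$, of $H$ only with the same probability, and of neither otherwise. One observes $G$ and a copy of $H$ relabeled by a uniform permutation $\pi_\star$. The overlap $\mathrm{ov}(\hat\pi,\pi_\star)$ of an estimator is the fraction of vertices $i$ with $\hat\pi(i)=\pi_\star(i)$. The algorithms ignore labels, so we take $\pi_\star=\mathrm{id}$. "With high probability" (w.h.p.) refers to $n\to\infty$.

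Let $\mathbb Q$ be the law of the following colored Galton–Watson tree. Each vertex has three independent Poisson numbers of children, with means $\lambda s$, $\lambda(1-s)$ and $\lambda(1-s)$. They are attached by common, $G$-only and $H$-only edges respectively. The *$G$-part* $T$ is the component of the root for the edges of $G$, and the *$H$-part* $T'$ is defined likewise.

We call $\mathbb P_1$ the law of $(T,T')$. Both marginals are the Poisson($\lambda$) Galton–Watson law $\mathbb P_0$. Averages under $\mathbb P_1$ and $\mathbb P_0\otimes\mathbb P_0$ are written $\mathbb E_1$ and $\mathbb E_0$. A superscript $(h)$ on a law denotes restriction to the first $h$ generations.

Fix $m\ge2$. Let $\hat\chi_d$ be the finite set of unlabeled rooted trees of depth at most $d$ with at most $m$ children per vertex, and put
$$\hat\psi_d(x)=\sum_{\beta\in\hat\chi_d}x^{|\beta|-1},\qquad \psi_d=\hat\psi_d(s^2)\ge1 ,$$
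where $|\beta|$ is the number of vertices. The polynomials $\hat\psi_d$ increase to a series $\hat\psi$, whose radius of convergence is $\hat\alpha=\hat\alpha_m$. Without the constraint on the children, this radius is $\alpha$.

### B. The algorithm

For an $l\times l'$ array $x$, let $S_k(x)$ be the sum of $\prod_{(j,j')\in\mathcal M}x_{jj'}$ over all matchings $\mathcal M$ of $k$ rows with $k$ columns. In particular $S_0=1$. The recursion function of [1] is
$$\hat f(l,l';x)=\sum_{p=0}^m s^p\,[z^p]\;e^{\lambda z}\sum_{k=0}^{\min(l,l')}\Big(\frac z\lambda\Big)^k(1-z)^{l+l'-2k}S_k(x). \tag{1}$$
Set $\hat L^{(0)}=1$. If the roots of $N$ and $N'$ carry the subtrees $T_1,\dots,T_l$ and $T'_1,\dots,T'_{l'}$, set
$$\hat L^{(h+1)}(N,N')=\hat f\big(l,l';\{\hat L^{(h)}(T_j,T'_{j'})\}\big). \tag{2}$$

The algorithm iterates (2) on messages indexed by a directed edge of $G$ and a directed edge of $H$. After $d$ rounds it returns the scores $\hat L^{(d)}_{i,i'}$. Each score is $\hat L^{(d)}$ evaluated on the trees of non-backtracking walks from $i$ in $G$ and from $i'$ in $H$. The estimator is
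$$\hat\pi(i)=\arg\max_{i'}\hat L^{(d)}_{i,i'},$$
with ties broken uniformly. One evaluation of (1) takes $O((1+ll')^m)$ arithmetic operations, so for $\lambda\ge1$ the expected total cost is $O(n^2\lambda^{2m+2}d)$.

We use two identities from [1, Secs. II.D and IV, App. A], which build on [6]:
$$\hat L^{(d)}(T,T')=\sum_{\beta\in\hat\chi_d}s^{|\beta|-1}g_\beta(T)g_\beta(T'),\qquad \mathbb E_1[\hat L^{(d)}]=\mathbb E_0[(\hat L^{(d)})^2]=\psi_d. \tag{3}$$
The case $s=1$ follows by continuity. The functions $g_\beta$ depend on neither $d$ nor $s$, and they are orthonormal under $\mathbb P_0$. Each is bounded by a polynomial in the size of finitely many generations, so it has moments of all orders.

If $\beta$ is a root with $p$ leaves, then $g_\beta(T)=\mathcal C_p(l)$. Here $l$ is the root degree of $T$, and $\mathcal C_p$ is the orthonormal Charlier polynomial of degree $p$, whose leading coefficient is positive. Since $\mathcal C_0=1$, averaging $\hat L^{(d)}(T,T')$ over one of its arguments under $\mathbb P_0$ gives $1$.

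### C. Statement of the results

The algorithm is designed for depths at which neighborhoods are typically trees. We express this as
$$d\ge1,\qquad \lambda^d\le n^{1/100}. \tag{4}$$
The parameters $m$, $s$ and $\epsilon>0$ are fixed. The depth may depend on $n$, and so may $\lambda$ unless stated otherwise.

**Theorem 1.** *For every $m\ge2$ there is a constant $\lambda_0=e^{O(m^2\ln m)}$, independent of $s\in(0,1]$, such that the following holds under (4) for $\lambda\ge\lambda_0$.*

*(a) If $s>\sqrt{\hat\alpha}$ and $d\ge(1+\epsilon)\log_m\ln n$, then w.h.p.*
$$\mathrm{ov}(\hat\pi,\pi_\star)\ge1-\frac{\lambda_0}{2\lambda}-o(1).$$

*(b) If in addition $m\ge3$, then w.h.p. every pair with $\hat L^{(d)}_{i,i'}\ge\psi_d/2$ is correct, and there are at least $(1-\lambda_0/(2\lambda)-o(1))n$ such pairs.*

*(c) If $s\le\sqrt{\hat\alpha}$ and $\lambda$ is fixed, then $\mathbb E[\mathrm{ov}(\hat\pi,\pi_\star)]\to0$ for every choice of $d$.*

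Thus $\hat s_{\rm algo}(\lambda)=\sqrt{\hat\alpha}$ for all $\lambda\ge\lambda_0$. The transition is discontinuous, with a jump of at least $1/2$ in the overlap.

**Corollary 2.** *For all $s>\sqrt\alpha$ and $K>0$ there is a constant $\lambda_1$ with the following property. For $\lambda_1\le\lambda\le n^{K/\ln\ln n}$, a deterministic algorithm returns w.h.p. a partial matching that has no wrong pair and covers a fraction $1-O(1/\lambda)-o(1)$ of the vertices. Its expected number of arithmetic operations is $n^{2+o(1)}$, and $O(n^2\ln\ln n)$ for fixed $\lambda$. If $\lambda s\ge(1+\epsilon)\ln n$, then $\pi_\star$ is recovered exactly w.h.p., also at cost $n^{2+o(1)}$.*

## III. The scores on trees

### A. The growth of the mean

Let $\kappa=(4^m m!)^{-1/(m-1)}<1$.

**Lemma 3.** *For all $s\in(0,1]$ and $h\geq0$,*
$$\kappa\psi_{h+1}\ge(\kappa\psi_h)^m. \tag{5}$$
*If $s^2\le\hat\alpha$, then $\psi_h\le1/\kappa$ for all $h$. If $s^2>\hat\alpha$, there is an $h_0$ such that $\ln\psi_h\ge m^{h-h_0}$ for all $h\ge h_0$.*

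*Proof.* Keep only the trees whose root has $m$ children. A multiset of $m$ subtrees has at most $m!$ orderings, so $\psi_{h+1}\ge(s^2\psi_h)^m/m!$. This gives (5) for $s\ge1/2$. For $s<1/2$, comparison with plane trees, counted by the Catalan numbers, gives $\psi_h\le2$. Then $\kappa^{m-1}\psi_h^m\le1\le\psi_{h+1}$, and (5) holds again.

Suppose $\kappa\hat\psi_h(x)>1$ for some $x\le\hat\alpha$. By continuity the same is true at some $x'<\hat\alpha$. Then (5) gives $\hat\psi(x')=\infty$, a contradiction.

If $s^2>\hat\alpha$, then $\psi_h\to\infty$. Choose $h_0$ with $\kappa\psi_{h_0}\ge e$ and iterate (5). ∎

### B. Moments at all depths

Under $\mathbb P_0$, the subtrees $T_1,\dots,T_l$ of $N$ form a Poisson process of intensity $\lambda\mathbb P_0$. Its multiple Wiener–Itô integrals are
$$I_p(F)=\sum_{J\subset[p]}(-\lambda)^{p-|J|}\sum^{\star}_{(j_a)_{a\in J}}\int F(x_1,\dots,x_p)\prod_{a\notin J}\mathbb P_0(dx_a).$$
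Here $x_a=T_{j_a}$ for $a\in J$, and the starred sum runs over distinct indices. Define $I'_p$ from $N'$ in the same way. Appendix A shows that (2) can be written as
$$\hat L^{(h+1)}(N,N')=\sum_{p=0}^m\frac{s^p}{p!\,\lambda^p}\,Y_p,\qquad Y_p=(I_p\otimes I'_p)\Big(\prod_{a=1}^p\hat L^{(h)}(x_a,x'_a)\Big). \tag{6}$$

We use two classical tools.

*Diagram formula* [12, Thm. 12.7]. Consider a Poisson process of finite intensity $\nu$, and functions $f_{r,a}$ with moments of all orders. Then
$$\mathbb E\prod_r I_{p_r}(f_{r,1}\otimes\dots\otimes f_{r,p_r})=\sum_\sigma\prod_{b\in\sigma}\int\prod_{(r,a)\in b}f_{r,a}\,d\nu. \tag{7}$$
The sum runs over partitions $\sigma$ of the *slots* $(r,a)$ into blocks of size at least two, no block containing two slots of the same *row* $r$.

*Finner's inequality* [13]. Let the $F_e$ be functions of some independent variables, and give them weights $\theta_e>0$. Suppose that, for each variable, the weights of the functions that depend on it sum to at most $1$. Then $\mathbb E\prod_e|F_e|\le\prod_e\|F_e\|_{1/\theta_e}$.

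Define
$$D=(m+1)^4(8m)^{8m},\qquad A=D\kappa^{-2(m-1)},\qquad M=1+2A,\qquad \lambda_0=8AM^m .$$

**Proposition 4.** *For $\lambda\ge\lambda_0$, $s\in(0,1]$ and $h\ge0$,*
$$\mathbb E_1[(\hat L^{(h)})^2]\le M\psi_h^2,\qquad \mathbb E_0[(\hat L^{(h)})^4]\le M\psi_h^2, \tag{8}$$
$$\mathbb P_1\big(\hat L^{(h+1)}<\psi_{h+1}/2\big)\le\frac{4A}{\psi_h}+\frac{\lambda_0}{2\lambda}. \tag{9}$$

*Proof.* Both bounds in (8) hold for $h=0$. Assume that they hold at depth $h$.

*The expansion.* Insert (6) into a moment of $\hat L^{(h+1)}$. By (3) the kernel $\hat L^{(h)}$ has finite rank, so (7) applies by linearity. Under $\mathbb P_1$ we apply it to the Poisson process of children of the root of the colored tree.

Each factor $Y_p$ supplies one unprimed row and one primed row. It also supplies $p$ *links*, one for each kernel $\hat L^{(h)}$, and each link joins an unprimed slot to a primed slot. A block whose slots are all unprimed, or all primed, integrates against $\lambda\mathbb P_0$. A mixed block integrates against $\lambda s\,\mathbb P_1$ when we compute $\mathbb E_1$, and gives zero when we compute $\mathbb E_0$.

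A diagram $\sigma$ with $e$ links therefore contributes at most
$$\lambda^{|\sigma|-e}\,\Big|\,\mathbb E\prod_{\text{links}}\hat L^{(h)}(T_b,T'_{b'})\Big| \tag{10}$$
in absolute value. Here $b$ and $b'$ are the blocks of the two ends of the link, and the pairs $(T_b,T'_b)$ are independent with law $\mathbb P_1$.

Call a link a *loop* if $b=b'$. The arguments of a loop have law $\mathbb P_1$, and those of any other link have law $\mathbb P_0\otimes\mathbb P_0$. We have $|\sigma|=e$ if all blocks have size two, and $|\sigma|\le e-1$ otherwise. Each of the two moments below involves at most $D$ diagrams, and their blocks have at most four slots.

*The fourth moment under $\mathbb E_0$.* There are $e\le4m$ links and no loops.

- If all blocks have size two, Finner's inequality with weights $1/2$ bounds (10) by $\psi_h^{e/2}\le\psi_h^{2m}$.
- Otherwise, weights $1/4$ and (8) bound it by $\lambda^{-1}(M\psi_h^2)^{e/4}\le\lambda^{-1}M^m\psi_h^{2m}$.

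By (5) we have $D\psi_h^{2m}\le A\psi_{h+1}^2$. Hence
$$\mathbb E_0[(\hat L^{(h+1)})^4]\le A\psi_{h+1}^2\,(1+M^m/\lambda). \tag{11}$$

*The variance under $\mathbb E_1$.* There are $e\le2m$ links. The diagrams in which no block meets both factors $Y_p$ and $Y_q$ add up to the squared mean, so we discard them.

- Suppose all blocks have size two. Each loop then fills a block and factors out as $\mathbb E_1[\hat L^{(h)}]=\psi_h$. By Finner's inequality with weights $1/2$, each other link costs at most $\psi_h^{1/2}$. A block that meets both factors holds the ends of two links, and neither is a loop. So (10) is at most $\psi_h^{e-1}\le\psi_h^{2m-1}$.
- Otherwise, give weight $1/2$ to loops and $1/4$ to the other links. This is admissible because it amounts to $1/4$ per slot. By (8), each link costs at most $M^{1/2}\psi_h$. So (10) is at most $\lambda^{-1}M^m\psi_h^{2m}$.

Therefore
$$\mathrm{Var}_1[\hat L^{(h+1)}]\le A\psi_{h+1}^2\Big(\frac1{\psi_h}+\frac{M^m}\lambda\Big). \tag{12}$$
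Since $\lambda\ge M^m$ and $\psi_h\geq1$, inequalities (11) and (12) give (8) at depth $h+1$. Chebyshev's inequality turns (12) into (9). ∎

It follows that, for $\lambda\ge\lambda_0$, the quantity $\mathbb E_1[\ln^+\hat L^{(d)}]$ diverges with $d$ exactly when $s>\sqrt{\hat\alpha}$. Together with Theorem 1, this proves in the same range the finite-degree criterion $\hat s_{\rm algo}(\lambda)=s_{\rm c}(\lambda,m)$ considered in [1, Sec. IV].

### C. Below the threshold

For $s\le\sqrt{\hat\alpha}$ the true score stays bounded in probability. This alone does not imply failure, because the wrong scores could all be smaller. Nor can we appeal to the impossibility of the tree test, which is feasible at large degree when $\sqrt\alpha<s\le\sqrt{\hat\alpha}$ [6].

Let $(T,T')\sim\mathbb P_1$, let $T''\sim\mathbb P_0$ be independent of it, and put
$$\rho_d=\mathbb P\big(\hat L^{(d)}(T,T'')\ge\hat L^{(d)}(T,T')\ \big|\ T,T'\big).$$

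**Proposition 5.** *For fixed $\lambda\ge\lambda_0$ and $0<s\le\sqrt{\hat\alpha}$, we have $\lim_{\delta\downarrow0}\sup_d\mathbb P(\rho_d<\delta)=0$.*

*Proof.* For each $d$ we have $\rho_d>0$ almost surely, since $T''$ can agree with $T'$ up to depth $d$. It is therefore enough to prove the statement with $\limsup_d$ in place of $\sup_d$.

Suppose first that $T$ has finite depth $k$. Induction on (2) shows that $\hat L^{(d)}(T,\cdot)$ depends only on the first $k+1$ generations, for every $d$. So $\rho_d$ is at least the probability that $T''$ agrees with $T'$ on these generations, which is positive and independent of $d$.

We now claim that for almost every infinite $T$, and every $y>0$,
$$\liminf_{d\to\infty}\ \mathbb P\big(\hat L^{(d)}(T,T'')>y\mid T\big)>0. \tag{13}$$
By Lemma 3 and (8), $\mathbb P_1(\hat L^{(d)}>y)\le M/(\kappa y)^2$ for all $d$. Given (13), the proposition follows by letting $d\to\infty$, then $\delta\downarrow0$, then $y\to\infty$.

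To prove (13), fix an integer $r\geq 0$ and define
$$\varphi_k(T'')=\frac{\#\{\text{vertices of }T''\text{ at depth }k\text{ with }r\text{ children}\}}{\lambda^k\,e^{-\lambda}\lambda^r/r!}.$$
This function is nonnegative, has mean one, and has moments of all orders. For $d>k$, let $J_k(T)$ be the average of $\varphi_k(T'')\hat L^{(d)}(T,T'')$ over $T''$. The computation below shows that it does not depend on $d$.

For $k=0$ we are conditioning the root degree of $T''$ to be $r$. Each monomial of $S_k$ involves distinct subtrees of $T''$, so averaging replaces all entries by $1$. By (3) at depth one,
$$J_0(T)=\sum_{p\le m}s^p\,\mathcal C_p(l)\,\mathcal C_p(r).$$

For $k\ge1$ we have $\varphi_k=1+\lambda^{-1}I'_1(\varphi_{k-1})$, where $I'_1$ refers to $T''$. By (7), only the terms $p=0$ and $p=1$ of (6) survive the average. Since $J_{k-1}$ has mean one,
$$J_k(T)=1+\frac s\lambda I_1(J_{k-1})=1-s+\frac s\lambda\sum_{j=1}^lJ_{k-1}(T_j).$$
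Thus $J_k(T)$ is a polynomial in $r$ of degree at most $m$. Its coefficient of $r^m$ is a positive multiple of
$$\Xi_k(T)=\sum_{v\text{ at depth }k}\mathcal C_m(l_v),$$
where $l_v$ is the number of children of $v$.

Given the first $k$ generations, $\Xi_k$ is a sum of i.i.d. centered variables of variance one. On survival, the number of terms tends to infinity almost surely. By the central limit theorem, the conditional probability of $\Xi_k>0$ tends to $1/2$. Lévy's conditional Borel–Cantelli lemma then gives, for almost every infinite $T$, some $k$ with $\Xi_k(T)>0$. Fix this $k$, and choose $r$ so large that $J_k(T)\ge y+1$.

By orthonormality, the second moment of $\hat L^{(d)}(T,T'')$ given $T$ is at most
$$\Gamma(T)=\sum_{\beta\in\cup_h\hat\chi_h}s^{2(|\beta|-1)}g_\beta(T)^2 .$$
This is finite almost surely, since its mean is at most $1/\kappa$. For every $d>k$, Hölder's inequality gives
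$$1\le\mathbb E\big[\varphi_k\,(\hat L^{(d)}-y)\mid T\big]\le\|\varphi_k\|_4\ \Gamma(T)^{1/2}\ \mathbb P\big(\hat L^{(d)}>y\mid T\big)^{1/4},$$
which proves (13). ∎

## IV. From trees to graphs

Throughout this section we assume (4) and $\lambda\ge\lambda_0$. Implicit constants may depend on $m$.

### A. Local structure

Let $U=G\cup H$, with its three edge colors. Let $B_r(i)$ be the subgraph formed by the non-backtracking walks in $U$ of length at most $r$ from $i$.

The *cone* $\mathcal K_h(u,a)$ is the colored tree of non-backtracking walks in $U$ of length at most $h$ from $u$ whose first step is not to $a$. We allow $a=\emptyset$, meaning no restriction. A family of cones is *proper* if all its walks have distinct endpoints and there are at most $n^{1/4}$ of them.

Let $X_h(u,a;u',a')$ be $\hat L^{(h)}$ evaluated on the $G$-part of $\mathcal K_h(u,a)$ and the $H$-part of $\mathcal K_h(u',a')$. The messages and the scores of the algorithm are all of this form.

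The next two lemmas are standard in spirit (see e.g. [14]). They are proved in Appendix B.

**Lemma 6.** *(i) W.h.p. every $B_d(i)$ has at most $n^{1/5}$ vertices.*

*(ii) W.h.p. $U$ has no connected subgraph with $v\le8d+1$ vertices and more than $v$ edges.*

*(iii) For given $i\ne j$, w.h.p. $B_{3d}(i)$ is a tree and $B_d(i)$ is disjoint from $B_d(j)$.*

**Lemma 7.** *Fix $r$. The probability that $r$ given cones of depth $h\le d$ form a proper family with shapes $\tau_1,\dots,\tau_r$ is at most $(1+o(1))\prod_j\mathbb Q^{(h)}[\tau_j]$, uniformly in all these choices. Moreover, the cones $\mathcal K_d(i,\emptyset)$ of $r$ given distinct vertices are within total variation distance $o(1)$ of independent samples from $\mathbb Q^{(d)}$.*

Let $\mathcal E$ be the event that (i) and (ii) of Lemma 6 hold and that, for all $h\le d$ and all $u,a,u',a'$,
$$|X_h(u,a;u',a')|\le n^3\psi_h^{1/2}\quad\text{if the two cones form a proper family}, \tag{14}$$
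$$|X_h(u,a;u,a)|\le n^3\psi_h\quad\text{if the cone is proper}. \tag{15}$$
By Lemma 7 and Markov's inequality, each instance fails with probability $O(n^{-6})$. We use the second moment in (3) for (14), and the first bound of (8) for (15). There are $O(dn^4)$ instances, so $\mathcal E$ holds w.h.p.

### B. The scores of the wrong pairs

**Proposition 8.** *On $\mathcal E$, for $n$ large enough, every pair $i\ne i'$ satisfies*
$$|\hat L^{(d)}_{i,i'}|\le n^{O(d^3)}\,\psi_d^{\frac12+\frac1m}.$$
*If $B_{3d}(i)$ is a tree, the exponent of $\psi_d$ can be lowered to $\frac12+\frac1{2m}$.*

*Proof.*

**Step 1: the skeleton.** Let $B=B_d(i)\cup B_d(i')$. Each component of $B$ has a vertex $o$ within distance $2d$ of all its other vertices. Take a breadth-first tree from $o$. Two further edges, together with the tree paths from their endpoints to $o$, would contradict Lemma 6(ii). So each component has at most one cycle.

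Delete degree-one vertices other than $i$ and $i'$ repeatedly, and call the remaining graph $\Sigma$. Each component of $\Sigma$ is covered by at most four tree paths from $o$ and one extra edge. Hence $\Sigma$ has $O(d)$ vertices. The rest of $B$ consists of trees hanging from $\Sigma$.

Call a non-backtracking walk from $i$ or $i'$, of length at most $d$, *inner* if it stays in $\Sigma$, and *outer* otherwise. Once a walk leaves $\Sigma$, it can only descend in a hanging tree.

At most three inner walks have a given origin, endpoint and length. Indeed, at most one avoids the edges of the cycle, and at most one turns around the cycle in each direction. There are thus $O(d^2)$ inner walks.

For an outer walk $\omega$, let $P(\omega)$ be the vertex set of the subtree of $B$ that hangs from its endpoint, including the endpoint. Two such sets are disjoint, equal, or strictly nested.

**Step 2: the expansion.** Consider pairs $(\omega,\omega')$ of non-backtracking walks of a common length $t\le d$, with $\omega$ from $i$ in $G$ and $\omega'$ from $i'$ in $H$. If their last steps are $a\to u$ and $a'\to u'$, put
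$$X(\omega,\omega')=X_{d-t}(u,a;u',a').$$
The pair of length zero carries the score $\hat L^{(d)}_{i,i'}$. We single out two kinds of *terminal* pairs:

- A pair is *free* if $t=d$, or if both walks are outer and $P(\omega)\cap P(\omega')=\emptyset$.
- A pair is *aligned* if $t<d$, both walks are outer, and $P(\omega)=P(\omega')$.

The cone at the end of an outer walk $\omega$ is embedded in $P(\omega)$. So (14) and (15) give $|X|\le n^3\psi_{d-t}^{1/2}$ for a free pair, and $|X|\le n^3\psi_{d-t}$ for an aligned pair.

In (1), the coefficient of $S_k$ in the term of order $p$ is at most $(3n)^{p-k}$ in absolute value, and $S_k$ has at most $n^{2k}$ terms. For large $n$ it follows that
$$|\hat f(l,l';x)|\le n^{3m}\max_{|\mathcal M|\le m}\ \prod_{(j,j')\in\mathcal M}|x_{jj'}|, \tag{16}$$
where the empty matching is allowed.

Apply (16) to the score, choose a maximizing matching, and repeat on each non-terminal pair in that matching. This builds a tree $\mathcal T$ of pairs, in which every node has at most $m$ children.

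**Step 3: the size of $\mathcal T$.** Children are selected by matchings, so each walk occurs in at most one node of $\mathcal T$. Hence $O(d^2)$ nodes contain an inner walk.

In every other non-terminal node the two sets are strictly nested, say $P(\omega')\subsetneq P(\omega)$. At most one extension of $\omega$ has a subtree that meets $P(\omega')$. Such a node therefore has at most one non-terminal child. These nodes form chains of length at most $d$, and each chain starts at a child of a node containing an inner walk. So $\mathcal T$ has $O(d^3)$ nodes.

By (5), $\psi_{d-t}\le\kappa^{-1}\psi_d^{\,m^{-t}}$. Since nodes have at most $m$ children, the sum of $m^{-t}$ over the terminal nodes is at most $1$. Collecting the bounds gives
$$|\hat L^{(d)}_{i,i'}|\le n^{O(d^3)}\,\psi_d^{(1+\theta)/2},\qquad \theta=\sum_{\text{aligned nodes of }\mathcal T}m^{-t}. \tag{17}$$

**Step 4: the aligned nodes.** If $i$ and $i'$ lie in different components of $B$, then $\theta=0$. Suppose they lie in the same component.

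In an aligned pair, the first edge of $\omega$ belongs to $\Sigma$. Otherwise its endpoint would lie at depth $t$ in a tree hanging from $i$. The walk $\omega'$ starts at $i'\ne i$ and would have to pass through $i$, so it would need more than $t$ steps to get there. Likewise the first edge of $\omega'$ belongs to $\Sigma$.

The descendants of any one child of the root of $\mathcal T$, that child included, contribute at most $1/m$ to $\theta$. Therefore
$$\theta\le\frac1m\min(\deg_\Sigma i,\ \deg_\Sigma i').$$
On this component of $\Sigma$, the sum $\sum_v(\deg_\Sigma v-2)$ equals $-2$ if there is no cycle and $0$ if there is one. All vertices other than $i$ and $i'$ contribute nonnegative terms. The minimum is thus at most $1$ in the first case and at most $2$ in the second.

The component of $B$ containing $i$ is a subgraph of $B_{3d}(i)$. So the first case applies whenever $B_{3d}(i)$ is a tree. Inserting these bounds into (17) completes the proof. ∎

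### C. Proof of Theorem 1

*Parts (a) and (b).* Lemma 3 gives $\ln\psi_d\ge m^{d-h_0}$. The assumption on $d$ gives
$$d^3\ln n\le d^3m^{d/(1+\epsilon)}=o(m^d).$$
Hence $n^{O(d^3)}=\psi_d^{o(1)}$. By Proposition 8, w.h.p.
$$\max_{i'\ne i}|\hat L^{(d)}_{i,i'}|\le\psi_d^{5/6+o(1)}<\psi_d/2 .$$
For $m\ge3$ this holds for all $i$. For $m=2$ it holds for all $i$ such that $B_{3d}(i)$ is a tree, and by Lemma 6(iii) this excludes $o(n)$ vertices w.h.p.

Let $p_n=\mathbb P_1(\hat L^{(d)}\ge\psi_d/2)$. By Lemma 7 with $r=1$ and $r=2$, the fraction of vertices with $\hat L^{(d)}_{i,i}\ge\psi_d/2$ has mean $p_n+o(1)$ and variance $o(1)$. By (9), $p_n\ge1-\lambda_0/(2\lambda)-o(1)$. Both statements follow.

*Part (c).* By symmetry, the mean overlap equals $\mathbb P(\hat\pi(1)=1)$. Fix $R$, and let $Z$ count the vertices $i'\in\{2,\dots,R+1\}$ with $\hat L^{(d)}_{1,i'}\ge\hat L^{(d)}_{1,1}$. Ties are broken uniformly, so $\mathbb P(\hat\pi(1)=1)\le\mathbb E[1/(1+Z)]$.

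By Lemma 7, $Z$ is within total variation distance $o(1)$ of a variable that is $\mathrm{Bin}(R,\rho_d)$ given $\rho_d$. Using $\mathbb E[1/(1+\mathrm{Bin}(R,\rho))]\le1/((R+1)\rho)$, we obtain
$$\limsup_n\mathbb P(\hat\pi(1)=1)\le\sup_d\mathbb P(\rho_d<\delta)+\frac1{(R+1)\delta}.$$
Let $R\to\infty$, then $\delta\downarrow0$, and apply Proposition 5. ∎

### D. Proof of Corollary 2

First, $\hat\alpha_m$ decreases to $\alpha$. Indeed, for $0<x<\hat\alpha_m$, keeping only roots of degree two gives $\hat\psi(x)\ge(x\hat\psi(x))^2/2$, so $\hat\psi(x)\le2/x^2$. If this holds for all $m$, the unrestricted series converges at $x$ by monotone convergence, and $x\le\alpha$.

Choose $m\ge3$ with $\hat\alpha_m<s^2$ and $\ln m>200K$. Put $\lambda_1=\lambda_0(m)$ and $d=\lceil2\log_m\ln n\rceil$. Then (4) holds for large $n$, and Theorem 1(b) gives the partial matching. Its cost is $O(n^2\lambda^{2m+2}\ln\ln n)$. The threshold $\psi_d$ is computed at negligible cost by the recursion of [1, App. B].

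For exact recovery we add a seeded completion, as in [8,11]. Repeatedly match two unmatched vertices $u$ and $u'$ if there are three matched pairs $(v,v')$ with $v$ adjacent to $u$ in $G$ and $v'$ adjacent to $u'$ in $H$. Maintaining these counts has expected cost $O(n^2\lambda^2)$. A first wrong match would exhibit a copy of $K_{2,3}$ in $U$, which Lemma 6(ii) excludes.

At the end, the unmatched set $W$ has size $o(n)$. Each of its vertices has at most two neighbors outside $W$ in $G\cap H$. For small fixed $\delta>0$ and large $n$, the assumption $\lambda s\ge(1+\epsilon)\ln n$ gives
$$\mathbb P\big(\mathrm{Bin}(\lceil(1-\delta)n\rceil,\lambda s/n)\le2\big)\le n^{-1-\epsilon/2}.$$
The expected number of nonempty sets of size at most $\delta n$ with the property of $W$ is thus at most $\sum_{k\ge1}n^{-\epsilon k/2}=o(1)$. So $W$ is empty w.h.p. ∎

## V. Conclusions

At every sufficiently large finite degree, the algorithms of [1] have exactly the modified Otter thresholds. Above them they align most vertices, using neighborhoods of doubly logarithmic depth.

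The result has three limitations. The constant $\lambda_0(m)$ is very large and was not optimized, so nothing is proved at the small degrees simulated in [1]. Some lower bound on $\lambda$ is nevertheless necessary, since partial recovery is impossible for $\lambda s<1$. The negative statement covers fixed degrees and the depths allowed by (4), and it concerns these algorithms only. Finally, we bound the overlap above the threshold but do not determine its exact value.

## Appendix A: The integral form of the recursion

Expand $Y_p$ over the subsets $J$ and $J'$ that define $I_p$ and $I'_p$. Let $k$, $q$, $q'$ and $r$ be the sizes of $J\cap J'$, $J\setminus J'$, $J'\setminus J$ and the remainder of $[p]$. There are $p!/(k!\,q!\,q'!\,r!)$ choices with these sizes.

Every kernel with an integrated argument averages to $1$. The indices in $J\cap J'$ produce $k!\,S_k$. The remaining distinct indices can be chosen in $q!\binom{l-k}{q}\,q'!\binom{l'-k}{q'}$ ways. The compensators contribute $(-\lambda)^{q+q'+2r}$. Therefore
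$$\frac{Y_p}{p!\,\lambda^p}=\sum_{k+q+q'+r=p}\frac{S_k}{\lambda^k}\,(-1)^{q+q'}\binom{l-k}{q}\binom{l'-k}{q'}\frac{\lambda^r}{r!}.$$
The right-hand side is the coefficient of $z^p$ in (1), which proves (6).

## Appendix B: Estimates on the random graphs

The graph $U$ is an Erdős–Rényi graph with edge probability $\bar\lambda/n$, where $\bar\lambda=\lambda(2-s)\le2\lambda$. Since $\lambda\ge4$, condition (4) gives $(4\lambda)^d\le n^{1/50}$ and $d\le\ln n$.

*Proof of Lemma 6.* (i) Let $Z_t$ be the number of vertices at distance $t$ from $i$. Given the exploration up to distance $t$, the variable $Z_{t+1}$ is dominated by $\mathrm{Bin}(nZ_t,2\lambda/n)$. For $0\le x\le1$ we have $e^x-1\le2x$, and so $\mathbb E e^{xZ_{t+1}}\le\mathbb E e^{4\lambda xZ_t}$. By induction, $\mathbb E\exp(Z_t/(4\lambda)^t)\le e$. Thus
$$\mathbb P\big(Z_t>2(4\lambda)^t\ln n\big)\le e/n^2 .$$
A union bound over $i$ and $t\le d$ concludes.

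(ii) Such a subgraph contains a minimal one. A minimal one is a path on some $v\le8d+1$ vertices, with one extra edge from each end to another vertex of the path. The expected number of these is at most
$$\sum_{v\le8d+1}n^vv^2(2\lambda/n)^{v+1}\le(9d)^3(2\lambda)^{10d}/n=o(1).$$

(iii) If $B_{3d}(i)$ contains a cycle, there is a path from $i$ on $v\le6d+1$ vertices whose last vertex has an extra edge to an earlier one. The expected number of these is at most $\sum_{v\le7d}v(2\lambda)^v/n=o(1)$. The expected number of paths of length at most $2d$ from $i$ to $j$ is at most $\sum_{\ell\le2d}(2\lambda)^\ell/n=o(1)$. ∎

*Proof of Lemma 7.* For a colored tree $\tau$ of depth at most $h$, let $\tau^\circ$ be its set of vertices of depth less than $h$. Let $w(\tau)$ be the product over its edges of $\lambda s$ for a common edge and $\lambda(1-s)$ for any other. Then
$$\mathbb Q^{(h)}[\tau]=\frac{w(\tau)\,e^{-\bar\lambda|\tau^\circ|}}{|\mathrm{Aut}\,\tau|}.$$

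Let the cones be $\mathcal K_h(u_j,a_j)$, and put $k=\sum_j|\tau_j|\le n^{1/4}$ and $k^\circ=\sum_j|\tau_j^\circ|$. On the event in question, $U$ contains vertex-disjoint colored copies of the $\tau_j$ rooted at the $u_j$. Moreover, no vertex of a $\tau_j^\circ$ has a neighbor outside these copies and the $a_j$.

There are at most $\prod_jn^{|\tau_j|-1}/|\mathrm{Aut}\,\tau_j|$ possible placements. Each one occurs with probability at most
$$\Big(1-\frac{\bar\lambda}{n}\Big)^{k^\circ(n-k-r)}\prod_j\frac{w(\tau_j)}{n^{|\tau_j|-1}}.$$
The total is at most $e^{\bar\lambda k(k+r)/n}\prod_j\mathbb Q^{(h)}[\tau_j]$, and the prefactor is $1+o(1)$.

For distinct given roots, the cones $\mathcal K_d(i,\emptyset)$ form a proper family w.h.p., by Lemma 6(i) and (iii). A measure of mass $1-o(1)$ that is bounded by $1+o(1)$ times a probability law is within total variation distance $o(1)$ of that law. ∎
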